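\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\mF}{\underline{\mathbb{F}}_2}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vV}{v\mathcal{V}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Th}{\mathrm{Th}}

\title[The cohomology of $B_{C_2}O(1)$ via Gysin sequences]
{Parametrized $\underline{\mathbb{F}}_2$-Cohomology of $B_{C_2}O(1)$ via Gysin Sequences}
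\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beaudry, Lewis, May, Pauli and Tatum describing the $RO(\Pi P)$-graded cohomology ring of $P=B_{C_2}O(1)$ with coefficients in $\underline{\mathbb{F}}_2$. The tautological line bundle and its twist by the sign representation have equivariantly contractible sphere bundles. In every degree one of the two resulting Gysin sequences splits, and this yields the presentation of the ring together with a basis over the cohomology of a point. The orientation classes and the units all come from one lemma about the $1$-skeleton. We also give a short computation of the grading group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to compute the parametrized cohomology of $P=B_{C_2}O(1)$, which classifies real $C_2$-line bundles, by the method one uses for $\R P^\infty$. Nonequivariantly, the tautological line bundle has a contractible sphere bundle, and its Gysin sequence shows that the mod $2$ cohomology of $\R P^\infty$ is polynomial on the Euler class. Over $P$ the fibers of the tautological bundle are different representations at different fixed points, so its Euler class has no degree in $RO(C_2)$. The theory of Costenoble and Waner \cite{CW} supplies the missing degree. It is graded on the group $RO(\Pi P)$ of representations of the equivariant fundamental groupoid, and in it every equivariant vector bundle has a Gysin sequence.

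We write $\gamma_{1,0}$ for the tautological line bundle, $\sigma$ for the sign representation, and $\gamma_{1,1}=\sigma\otimes\gamma_{1,0}$. Let $\M_2$ be the $RO(C_2)$-graded cohomology of a point with $\mF$-coefficients, and let $u,a\in\M_2$ be the orientation class and the Euler class of $\sigma$. The following is the main theorem of Beaudry--Lewis--May--Pauli--Tatum \cite{BLMPT}.

\begin{thm*}[cf.\ Theorems \ref{thm:grading} and \ref{thm:main}]
There is an isomorphism $RO(\Pi P)\cong\Z^3\times(\Z/2)^2$, and an isomorphism of graded $\M_2$-algebras
\[
H_P^{RO(\Pi P)}(P,\mF)\cong
\frac{\M_2[u_{10},u_{11},a_{10},a_{11},e,\nu]}
{(u_{10}u_{11}-ue,\ a_{10}u_{11}+a_{11}u_{10}-ae,\ e^2-1,\ \nu^2-1)}.
\]
Here $u_{1i}$ and $a_{1i}$ are the orientation and Euler classes of $\gamma_{1,i}$, the class $e$ is the homogeneity unit of $\gamma_{1,0}+\gamma_{1,1}$, and
\begin{align*}
\deg u_{10}&=(0,0,1,0,0), & \deg u_{11}&=(0,1,-1,1,0),\\
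\deg a_{10}&=(1,0,1,0,0), & \deg a_{11}&=(1,1,-1,1,0),\\
\deg e&=(0,0,0,1,0), & \deg\nu&=(0,0,0,0,1).
\end{align*}
This algebra is a free $\M_2$-module.
\end{thm*}

Our proof runs as follows. The sphere bundle of $\gamma_{1,i}$ is equivariantly contractible, so the third term of its Gysin sequence is the cohomology of a fixed point $b_i$. The class $u_{1i}$ restricts to $1$ at $b_i$, and its powers split the sequence in half of all degrees. The two halves together cover $RO(\Pi P)$. If $H_n$ denotes the part of the cohomology with third coordinate $n$, and $\Lambda=\M_2[e,\nu]/(e^2-1,\nu^2-1)$, the outcome is
\[
H_n=\Lambda u_{10}^{n}\oplus a_{10}H_{n-1}\quad(n\geq0),\qquad
H_n=\Lambda u_{11}^{-n}\oplus a_{11}H_{n+1}\quad(n<0).
\]
In any given degree this recursion stops after finitely many steps. The four relations are just what is needed to run it in the algebra on the right-hand side of the theorem.

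The proof in \cite{BLMPT} finds the additive structure by passing to Thom spaces, identifying them with stunted projective spaces, and computing with Schubert cells. It obtains $e$ from a Thom isomorphism for homogeneous bundles, $\nu$ from twisted stable orbit categories, and the second relation from parametrized Steenrod operations. A Gr\"obner basis then shows that the relations are complete. None of these steps is needed here, and we use no result of \cite{BLMPT}. Our inputs are the formal properties of the theory listed in Section \ref{sec:properties} and the ring $\M_2$. In particular, we assume neither a freeness theorem nor the $RO(C_2)$-graded cohomology of $P$, for which see \cite{Kronholm}. The cohomology of the Thom spaces becomes a corollary.

Several ingredients have precedents. Computing the cohomology of a classifying space from a Gysin sequence is classical \cite[\S12, \S14]{MS}. The closest equivariant argument we know is that of Hausmann and Schwede \cite[\S2]{HS} for the Bredon homology of representation spheres of elementary abelian $2$-groups. They use orientation classes to show that restriction maps are onto, and then induct along the short exact sequences given by Euler classes. Bases made of successive products of Euler classes of twisted tautological bundles occur for complex oriented theories in work of Cole, Greenlees and Kriz \cite{CGK}. The first presentation of the above shape is Costenoble's, for $B_{C_2}U(1)$ \cite{Costenoble}. It was obtained by isotropy separation, and finite complex projective spaces were then treated in \cite{CHT}.

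\subsection{Organization of the paper}
Part \ref{part:tools} concerns an arbitrary base. Section \ref{sec:background} states what we take from the literature, and Section \ref{sec:classes} constructs the classes we need. Part \ref{part:computation} concerns $P$. We determine the grading in Section \ref{sec:grading} and prove the main theorem in Section \ref{sec:main}. Section \ref{sec:further}, which is not used in that proof, recovers the results of \cite{BLMPT} on Thom spaces and on the degrees realized by vector bundles.

\subsection{Conventions}
The group is always $C_2=\{1,\tau\}$, and $B$ is a $C_2$-CW complex whose underlying space is path connected. Equivariant cohomology has coefficients in $\mF$, and singular cohomology $H^*_\sing$ has coefficients in $\F_2$. We write $(p,q)$ or $\R^{p,q}$ for $(p-q)+q\sigma\in RO(C_2)$. The names of the classes and the coordinates on the grading are those of \cite{BLMPT}.

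\part{Tools from parametrized cohomology}\label{part:tools}

\section{The grading and the cohomology theory}\label{sec:background}

This section collects definitions and standard facts from \cite{CMW,CW}. Expositions can be found in \cite[\S3]{Costenoble} and \cite{Guide}.

\subsection{Representations of $\Pi B$}\label{sec:reps}
An object of the fundamental groupoid $\Pi B$ is an equivariant map $x\colon C_2/K\to B$. A morphism $x\to y$ consists of a map of orbits $f$ and a homotopy class, relative to the endpoints, of equivariant homotopies from $x$ to $yf$. The full subcategory on the objects with $K=C_2$ is the ordinary fundamental groupoid of $B^{C_2}$.

Let $\vV$ be the category of virtual orthogonal bundles over orbits and stable homotopy classes of bundle maps \cite[\S19]{CMW}. A \emph{representation} of $\Pi B$ is a functor $\alpha\colon\Pi B\to\vV$ over the orbit category, and $RO(\Pi B)$ is the group of isomorphism classes of representations under direct sum. A representation has a dimension $|\alpha|\in\Z$ and, at each fixed point $x$, a fiber $\alpha(x)\in RO(C_2)$ of that dimension. A $C_2$-vector bundle $\xi$ gives the representation $x\mapsto x^*\xi$, again written $\xi$. Constant bundles give a homomorphism $RO(C_2)\to RO(\Pi B)$.

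Since $\pi_0O=\{\pm1\}$, automorphisms in $\vV$ that cover an identity map are recorded by signs. Over the free orbit there is one sign, the determinant $d$. Over the fixed orbit there are two independent signs, the total determinant $d$ and the determinant $s$ on the $\sigma$-isotypic summand. A morphism between zero bundles is uniquely an automorphism of this kind followed by the canonical map covering a map of orbits. It is therefore given by the map of orbits, a sign $d$, and, if the source lies over the fixed orbit, a sign $s$. Both signs are multiplicative under composition and direct sum.

\subsection{Properties of the cohomology}\label{sec:properties}
For $\alpha\in RO(\Pi B)$ and a pair $(X,A)$ of $C_2$-spaces over $B$, we abbreviate $H^\alpha_B(X,A;\mF)$ to $H^\alpha(X,A)$. We use the following facts from \cite[Chapter 3]{CW}.

\begin{enumerate}[(H1)]
\item For each $\alpha$, the groups $H^{\alpha+k}$, $k\in\Z$, form a cohomology theory. That is, they have long exact sequences and excision, take disjoint unions to products, and invert maps over $B$ that are weak $C_2$-equivalences. In degrees coming from $RO(C_2)$ they are the usual $RO(C_2)$-graded groups.

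\item Cup products make $H^{RO(\Pi B)}(X)$ a commutative $\M_2$-algebra, naturally in $X$. For a fixed point $x$ we have $H^\alpha(x)=\M_2^{\alpha(x)}$, and the restrictions $x^*\colon H^\alpha(B)\to\M_2^{\alpha(x)}$ form a map of $\M_2$-algebras \cite[\S3.8, \S3.10]{CW}.

\item Forgetting the action gives a multiplicative map of cohomology theories
\[\res\colon H^\alpha(X,A)\to H^{|\alpha|}_\sing(X,A).\]
If $X$ is a free orbit, then $\res$ followed by restriction to either point of $X$ is an isomorphism \cite[\S3.9]{CW}.

\item A $C_2$-vector bundle $\xi$ over $B$ has a Thom class in $H^\xi(D(\xi),S(\xi))$, which restricts to the suspension of $1$ on each fiber. Multiplication by it is an isomorphism $H^{\alpha-\xi}(B)\cong H^\alpha(D(\xi),S(\xi))$ for every $\alpha$ \cite[Theorem 3.11.3]{CW}.
\end{enumerate}

For general coefficients, commutativity holds up to units of the Burnside ring, and the target of $\res$ has twisted coefficients. Both effects disappear for $\mF$, since $1$ is the only unit of $\F_2$.

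\subsection{The cohomology of a point}
By a computation of Stong (see \cite[\S6]{HK} or \cite{Kronholm}), $\M_2$ has an $\F_2$-basis consisting of classes $u^ia^j$ in degree $(j,i+j)$ and $\theta/(u^ia^j)$ in degree $(-j,-2-i-j)$, for $i,j\geq0$. Moreover $\res(u)=1$. In particular,
\begin{equation}\label{eq:point}
\begin{gathered}
\M_2^{p,q}=0\quad\text{for }p<\min(0,q),\\
\M_2^{0,q}=\F_2\{u^q\}\quad\text{for }q\geq0,\qquad\qquad \M_2^{1,1}=\F_2\{a\}.
\end{gathered}
\end{equation}

\section{Characteristic classes}\label{sec:classes}

Our generators are of two kinds: Euler classes, and classes of dimension zero that are determined by their degree.

\subsection{Euler classes}
The \emph{Euler class} $a_\xi\in H^\xi(B)$ is the pullback of the Thom class along the zero section. At a fixed point it restricts to the Euler class of the fiber, which is $0$ for $\R^{1,0}$ and $a$ for $\sigma$. By (H4), the exact sequence of the pair $(D(\xi),S(\xi))$ becomes the Gysin sequence
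\begin{equation}\label{eq:gysin}
H^{\alpha-1}(B)\to H^{\alpha-1}(S(\xi))\to H^{\alpha-\xi}(B)\xrightarrow{a_\xi}H^\alpha(B)\to H^\alpha(S(\xi)).
\end{equation}

\subsection{Orientation classes and units}
The next lemma carries the first two statements of \eqref{eq:point} from a point to any base. For representation spheres, compare \cite[Example 3.10]{HHR}.

\begin{lem}\label{lem:bottom}
Let $\alpha\in RO(\Pi B)$ have dimension $p$, and write $\alpha(x)=(p,q_x)$ for $x\in B^{C_2}$.
\begin{enumerate}[(a)]
\item If $p<0$ and $p<q_x$ for all $x$, then $H^\alpha(B)=0$.
\item If $p=0$ and $q_x\geq0$ for all $x$, then $\res\colon H^\alpha(B)\to H^0_\sing(B)=\F_2$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B^r$ be the $r$-skeleton. By (H1),
\[H^{\alpha+k}(B^r,B^{r-1})\cong\prod_X H^{\alpha+k-r}(X),\]
where $X$ runs over the central orbits of the equivariant $r$-cells. Under either hypothesis this group is zero for $k<r$, by \eqref{eq:point} for fixed orbits and by (H3) for free orbits. So $H^{\alpha-1}(B^r)=0$ for all $r$, and $H^\alpha(B^r)\cong H^\alpha(B^1)$ for $r\geq1$. The Milnor sequence and the sequence of $(B^1,B^0)$ now give
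\[H^\alpha(B)\cong\ker\bigl(\delta\colon H^\alpha(B^0)\to H^{\alpha+1}(B^1,B^0)\bigr).\]

In case (a), the same two facts show that $H^\alpha(B^0)=0$. In case (b), they show that for every orbit $X$ the map $\res$ takes $H^\alpha(X)$ isomorphically onto the constant functions $X\to\F_2$. Hence $\res$ identifies $\delta$ with the coboundary from invariant cellular $0$-cochains to invariant cellular $1$-cochains of the underlying complex. As $B$ is connected, the kernel consists of the two constant cochains.
\end{proof}

\begin{defn}
For $\alpha$ as in Lemma \ref{lem:bottom}(b), let $o_\alpha$ be the nonzero element of $H^\alpha(B)$.
\end{defn}

The class $o_\alpha$ is characterized by $\res(o_\alpha)=1$. Since $\res$ is natural and multiplicative, we have
\begin{equation}\label{eq:o}
o_\alpha o_\beta=o_{\alpha+\beta},\qquad o_{(0,q)}=u^q,\qquad x^*o_\alpha=u^{q_x}.
\end{equation}

\begin{rem}\label{rem:names}
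For a vector bundle $\xi$, the class $o_{\xi-|\xi|}$ is its \emph{orientation class}. If all fibers of $\xi$ are restrictions of one representation $V$, then $o_{\xi-V}$ is its \emph{homogeneity unit}. If all fibers of $\alpha$ are zero, then $o_\alpha$ is its \emph{triviality class}. The classes given these names in \cite{BLMPT} are by definition nonzero elements of the same groups, so they agree with ours.
\end{rem}

\part{The computation for $B_{C_2}O(1)$}\label{part:computation}

We take $P$ to be the space of lines in $\cU=\R^\infty\oplus(\R^\infty\otimes\sigma)$. Its fixed set is $P_0\sqcup P_1$, where $P_0$ and $P_1$ are the projective spaces of the first and second summands. Each is a copy of $\R P^\infty$. Choose points $b_i\in P_i$. The fiber of $\gamma_{1,i}$ is trivial at $b_i$ and is $\sigma$ at $b_{1-i}$.

\section{The grading $RO(\Pi P)$}\label{sec:grading}

In this section we show that a representation of $\Pi P$ is classified by its fibers at $b_0$ and $b_1$ and by one sign on each fixed component.

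\subsection{Coordinates}
For $\alpha\in RO(\Pi P)$, let $(-1)^{s_i}$ be the determinant with which the generator of $\pi_1(P_i,b_i)$ acts on the $\sigma$-isotypic summand of $\alpha(b_i)$. Define $p,q,n\in\Z$ and $\epsilon,\mu\in\Z/2$ by
\[\alpha(b_0)=(p,q),\qquad\alpha(b_1)=(p,q+n),\qquad\epsilon=s_0,\qquad\mu=s_0+s_1+n.\]
The tuple $(p,q,n,\epsilon,\mu)$ is additive in $\alpha$. The $\sigma$-isotypic summand of $\gamma_{1,i}$ is zero over $P_i$ and is the nonorientable line bundle over $P_{1-i}$. Therefore
\begin{equation}\label{eq:degrees}
\begin{gathered}
\R^{p,q}\mapsto(p,q,0,0,0),\\
\gamma_{1,0}\mapsto(1,0,1,0,0),\qquad\gamma_{1,1}\mapsto(1,1,-1,1,0).
\end{gathered}
\end{equation}

\subsection{Classification of representations}
We regard $\{\pm1\}$ as a category with one object.

\begin{lem}\label{lem:det}
Every functor $d\colon\Pi P\to\{\pm1\}$ is isomorphic to the trivial one.
\end{lem}

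\begin{proof}
Choose an object $b\colon C_2/1\to P$ and a unit vector $v$ on the line $b(1)$. The sphere $S(\cU)$ is the universal cover of $P$. By lifting paths to start at $v$, we identify the morphisms from $b$ to $x\colon C_2/K\to P$ with the pairs $(c,w)$, where $c\in C_2/K$ and $w$ is a unit vector on the line $x(c)$. The pairs $(g,\lambda gv)$ identify the automorphism group of $b$ with $\Gamma=C_2\times\{\pm1\}$, and precomposition is the action
\[(g,\lambda)\cdot(c,w)=(gc,\lambda gw).\]
For each $x$ this action is transitive.

The element $(\tau,1)$ fixes the morphisms $b\to b_0$, and $(\tau,-1)$ fixes the morphisms $b\to b_1$. So $d$ sends both elements to $1$. They generate $\Gamma$, and hence $d$ takes a single value $\eta(x)$ on all morphisms $b\to x$. For any $k\colon x\to y$ we then have $d(k)\eta(x)=\eta(y)$, which says that $\eta$ is an isomorphism from the trivial functor to $d$.
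\end{proof}

\begin{thm}\label{thm:grading}
The coordinates $(p,q,n,\epsilon,\mu)$ define an isomorphism
\[RO(\Pi P)\cong\Z^3\times(\Z/2)^2.\]
\end{thm}

\begin{proof}
By \eqref{eq:degrees}, the homomorphism $(p,q,n)$ is onto $\Z^3$. It suffices to show that $(s_0,s_1)$ maps its kernel isomorphically to $(\Z/2)^2$. The kernel consists of the classes of representations whose values are zero bundles. By Section \ref{sec:reps}, such a representation is the same as a pair $(d,s)$ of functors to $\{\pm1\}$, with $d$ defined on $\Pi P$ and $s$ on the fundamental groupoid of $P_0\sqcup P_1$. Likewise, an isomorphism of such representations is a pair of natural isomorphisms. Up to isomorphism, $d$ is trivial by Lemma \ref{lem:det}, and $s$ is an arbitrary pair of homomorphisms $\pi_1(P_i)=\Z/2\to\{\pm1\}$. This pair is what $(s_0,s_1)$ records.
\end{proof}

\section{The cohomology of $P$}\label{sec:main}

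We now prove the main theorem. In this section $H^\alpha$ stands for $H^\alpha(P)$.

\subsection{The generators}
For $i=0,1$, put
\[a_{1i}=a_{\gamma_{1,i}},\qquad u_{1i}=o_{\gamma_{1,i}-1},\qquad e=o_{(0,0,0,1,0)},\qquad\nu=o_{(0,0,0,0,1)}.\]
By \eqref{eq:degrees}, these classes have the degrees listed in the introduction, and $\deg e=\gamma_{1,0}+\gamma_{1,1}-\R^{2,1}$. By Remark \ref{rem:names}, they are the classes named there. From \eqref{eq:o} we read off three of the four relations,
\begin{equation}\label{eq:three}
u_{10}u_{11}=ue,\qquad e^2=1,\qquad\nu^2=1.
\end{equation}
The fibers of the two line bundles and \eqref{eq:o} give the restrictions to $b_0$ and $b_1$:
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
 & u_{10} & u_{11} & a_{10} & a_{11} & e & \nu\\ \hline
b_0^* & 1 & u & 0 & a & 1 & 1\\
b_1^* & u & 1 & a & 0 & 1 & 1
\end{array}
\end{equation}

\subsection{The two Gysin sequences}
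To a degree $\alpha=(p,q,n,\epsilon,\mu)$ we attach an index $i$, a monomial $w_\alpha$ and a new degree $\alpha'$:
\begin{align*}
i&=0, & w_\alpha&=u_{10}^{n}e^{\epsilon}\nu^\mu, & \alpha'&=\alpha-\gamma_{1,0} &&\text{if }n\geq0,\\
i&=1, & w_\alpha&=u_{11}^{-n}e^{\epsilon+n}\nu^\mu, & \alpha'&=\alpha-\gamma_{1,1} &&\text{if }n<0.
\end{align*}
In both cases $w_\alpha$ has degree $\alpha-\alpha(b_i)$, and $b_i^*w_\alpha=1$.

\begin{prop}\label{prop:split}
For every $\alpha$, the following map is an isomorphism:
\[\M_2^{\alpha(b_i)}\oplus H^{\alpha'}\to H^\alpha,\qquad(m,y)\mapsto mw_\alpha+a_{1i}y.\]
\end{prop}

\begin{proof}
We have $S(\gamma_{1,0})=S(\cU)$ and $S(\gamma_{1,1})=S(\sigma\otimes\cU)$. In each case the underlying space and the fixed set are infinite-dimensional spheres, and so are contractible. A unit vector in the fiber of $\gamma_{1,i}$ at $b_i$ is fixed, and its inclusion in $S(\gamma_{1,i})$ is therefore a weak $C_2$-equivalence over $P$. Thus \eqref{eq:gysin} reads
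\[H^{\alpha-1}\xrightarrow{b_i^*}\M_2^{\alpha(b_i)-1}\to H^{\alpha'}\xrightarrow{a_{1i}}H^\alpha\xrightarrow{b_i^*}\M_2^{\alpha(b_i)}.\]
Since $b_i^*w_\alpha=1$, the formula $m\mapsto mw_\alpha$ gives a section of both maps labeled $b_i^*$. So multiplication by $a_{1i}$ is injective, and the last three terms form a split short exact sequence.
\end{proof}

The remaining relation follows.

\begin{lem}\label{lem:fourth}
We have $a_{10}u_{11}+a_{11}u_{10}=ae$.
\end{lem}

\begin{proof}
The three terms have degree $\alpha=(1,1,0,1,0)$. Here $\alpha'=\deg u_{11}$, so $H^{\alpha'}=\F_2\{u_{11}\}$ by Lemma \ref{lem:bottom}(b). By Proposition \ref{prop:split},
\[a_{11}u_{10}=c\,ae+c'\,a_{10}u_{11}\]
for some $c,c'\in\F_2$. By \eqref{eq:table}, applying $b_0^*$ gives $a=ca$, and applying $b_1^*$ gives $0=(c+c')a$. Hence $c=c'=1$.
\end{proof}

\subsection{The ring structure}
Let $R$ be the graded algebra
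\[R=\frac{\M_2[u_{10},u_{11},a_{10},a_{11},e,\nu]}
{(u_{10}u_{11}-ue,\ a_{10}u_{11}+a_{11}u_{10}-ae,\ e^2-1,\ \nu^2-1)}.\]
By \eqref{eq:three} and Lemma \ref{lem:fourth}, there is a map of graded $\M_2$-algebras
\[\phi\colon R\to H^{RO(\Pi P)}(P)\]
sending each generator to the class of the same name. Note that the coordinate $n$ equals $1$ on $u_{10}$ and $a_{10}$, equals $-1$ on $u_{11}$ and $a_{11}$, and vanishes on $\Lambda=\M_2[e,\nu]/(e^2-1,\nu^2-1)$.

\begin{lem}\label{lem:algebra}
Let $\alpha=(p,q,n,\epsilon,\mu)$.
\begin{enumerate}[(a)]
\item The map $\M_2^{\alpha(b_i)}\oplus R^{\alpha'}\to R^\alpha$, $(m,y)\mapsto mw_\alpha+a_{1i}y$, is onto.
\item If $n=0$ and $p<\min(0,q)$, then $R^\alpha=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $j=1-i$ and work modulo $a_{1i}$. Then $R^\alpha$ is spanned by $\Lambda$-multiples of the monomials $u_{1i}^{|n|+k+l}u_{1j}^ka_{1j}^l$. The relations give $u_{1i}u_{1j}=ue$ and $u_{1i}a_{1j}\equiv ae$, so each of these monomials is a $\Lambda$-multiple of $u_{1i}^{|n|}$. The last two coordinates of $\alpha$ determine the exponents of $e$ and $\nu$, so a $\Lambda$-multiple of $u_{1i}^{|n|}$ in degree $\alpha$ is an $\M_2$-multiple of $w_\alpha$.

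For (b), a monomial in the $u_{1i}$ and $a_{1i}$ with $n=0$ is a product of copies of $u_{10}u_{11}$, $a_{10}u_{11}$, $u_{10}a_{11}$ and $a_{10}a_{11}$. The first of these equals $ue$, and the others have first two coordinates $(1,1)$ or $(2,1)$. So $R^\alpha$ is spanned by products $mz$, where $z$ has first two coordinates $(k,l)$ with $k\geq l\geq0$ and $m\in\M_2^{p-k,q-l}$. Since $p-k<\min(0,q-l)$, we have $m=0$ by \eqref{eq:point}.
\end{proof}

\begin{thm}\label{thm:main}
The map $\phi$ is an isomorphism. Let $n\in\Z$, and let $i=0$ if $n\geq0$ and $i=1$ if $n<0$. The part $H_n$ of the cohomology with third coordinate $n$ is a free $\Lambda$-module on the classes
\begin{equation}\label{eq:basis}
a_{1i}^{r}u_{1i}^{|n|-r},\qquad a_{1i}^{|n|}(a_{10}a_{11})^k,\qquad a_{1i}^{|n|}(a_{10}a_{11})^ka_{10}u_{11},
\end{equation}
for $0\leq r<|n|$ and $k\geq0$. Consequently $H^{RO(\Pi P)}(P)$ is free over $\M_2$.
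\end{thm}

\begin{proof}
Suppose that $\phi$ is bijective in degree $\alpha'$. By Proposition \ref{prop:split}, the composite
\[\M_2^{\alpha(b_i)}\oplus R^{\alpha'}\to R^\alpha\xrightarrow{\phi}H^\alpha\]
is bijective. The first map is onto by Lemma \ref{lem:algebra}(a), so $\phi$ is bijective in degree $\alpha$.

Now start from any degree and iterate $\alpha\mapsto\alpha'$. While $n\neq0$, each step lowers $|n|$ by one. When $n=0$, two steps have the effect
\[(p,q,0,\epsilon,\mu)\mapsto(p-2,q-1,0,\epsilon+1,\mu).\]
After finitely many steps we therefore reach a degree with $n=0$ and $p<\min(0,q)$. There the source and target of $\phi$ both vanish, by Lemmas \ref{lem:algebra}(b) and \ref{lem:bottom}(a). So $\phi$ is bijective in every degree.

Summing Proposition \ref{prop:split} over all degrees with a given $n$ yields
\[H_n=\Lambda u_{10}^{n}\oplus a_{10}H_{n-1}\quad(n\geq0),\qquad
H_n=\Lambda u_{11}^{-n}\oplus a_{11}H_{n+1}\quad(n<0).\]
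In each sum the first summand is free of rank one, and the multiplication in the second is injective. It follows that
\[H_n=\bigoplus_{0\leq r<|n|}\Lambda a_{1i}^ru_{1i}^{|n|-r}\oplus a_{1i}^{|n|}H_0,\qquad
H_0=\Lambda\oplus\Lambda a_{10}u_{11}\oplus a_{10}a_{11}H_0.\]
Substitute the second formula into the first repeatedly. In any given degree the remainder is eventually zero, by the previous paragraph. This gives the basis \eqref{eq:basis}. Finally, $\Lambda$ is free over $\M_2$ on $1,e,\nu,e\nu$.
\end{proof}

\section{Vector bundles over $P$}\label{sec:further}

We finish by recovering two further results of \cite{BLMPT}.

\subsection{The cohomology of Thom spaces}
For $p\geq q\geq0$, let $\gamma_{p,q}$ be the sum of $p-q$ copies of $\gamma_{1,0}$ and $q$ copies of $\gamma_{1,1}$.

\begin{cor}
The reduced $RO(C_2)$-graded cohomology of $\Th(\gamma_{p,q})$ is a free $\M_2$-module with one generator in degree $(t,\max(q,p-q,\lceil t/2\rceil))$ for each $t\geq p$.
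\end{cor}

\begin{proof}
By (H1) and (H4), $\widetilde H^V(\Th(\gamma_{p,q}))\cong H^{V-\gamma_{p,q}}(P)$ for $V\in RO(C_2)$, and $\gamma_{p,q}$ has coordinates $(p,q,p-2q,q,0)$. So we obtain an $\M_2$-basis from \eqref{eq:basis} with $n=2q-p$, after multiplying each element by the appropriate power of $e$. Put $m=\max(q,p-q)$, so that $p+|n|=2m$. The three families contribute the degrees $V=(p+r,m)$, $(2m+2k,m+k)$ and $(2m+2k+1,m+k+1)$.
\end{proof}

\subsection{The subgroup $KO(\Pi P)$}
Let $KO(\Pi P)\subset RO(\Pi P)$ be the subgroup generated by vector bundles.

\begin{prop}
The subgroup $KO(\Pi P)$ is the kernel of $\mu$.
\end{prop}

\begin{proof}
The degrees in \eqref{eq:degrees} generate the kernel of $\mu$. Conversely, let $\xi$ be a $C_2$-vector bundle over $P$. We compute its Stiefel--Whitney classes on the Borel construction $P\times_{C_2}EC_2$. Put $x_i=w_1(\gamma_{1,i})$ and $t=w_1(\sigma)$, so that $x_1=x_0+t$. The inclusion $P_i\subset P$ is an underlying equivalence, so it identifies the Borel cohomology of $P$ with $H^*_\sing(P_i\times BC_2)=\F_2[x_i,t]$.

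Over $P_i$, write $\xi=\xi_i^+\oplus(\xi_i^-\otimes\sigma)$ with trivial action on $\xi_i^\pm$, and let $q_i$ be the rank of $\xi_i^-$. Then $w_1(\xi_i^-)=s_ix_i$ and $w_1(\xi_i^+)=(c+s_i)x_i$, where $c\in\F_2$ is zero exactly when the underlying bundle of $\xi$ is orientable. The Whitney formula and the splitting principle give, for $i=0,1$,
\[w_1(\xi)=cx_i+q_it,\qquad w_2(\xi)\equiv\bigl((c+s_i)q_i+(q_i-1)s_i\bigr)x_it=(cq_i+s_i)x_it,\]
where the congruence is modulo the subspace of squares. The two expressions for $w_1$ show that $c=q_0+q_1=n$ in $\F_2$. Since $x_0t\equiv x_1t\not\equiv0$, the two expressions for $w_2$ show that $s_0+s_1=cn=n$. Hence $\mu=0$.
\end{proof}

\end{document}
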